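# The cohomology operations of intersection cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all natural operations on intersection cohomology with field coefficients, for any number of strata and all Goresky–MacPherson perversities. Each is determined by a classical operation, and an explicit formula says which classical operations occur. This proves the structure conjecture of Chataur and Tanré over $\mathbb Q$ and $\mathbb F_2$ and gives its analogue at odd primes. Over $\mathbb Z$ their injectivity conjecture is false: there are nonzero operations that vanish on every manifold. We determine exactly which Noetherian rings satisfy it. Finally, we show that the simplicial operations they study coincide with the operations on filtered compact PL pseudomanifolds.

## 1. Introduction

### Previous results

Serre [Se] and Cartan [Ca] found all operations on ordinary cohomology by computing the cohomology of $K(A,n)$. In intersection cohomology, Goresky [G] constructed Steenrod squares that double the perversity. Goresky and Pardon [GP] conjectured that $Sq^e$ takes perversity $p$ to $\min(2p,p+e)$, and Chataur, Saralegi-Aranguren and Tanré proved this [CST]. Chataur and Cirici [CC] derived Steenrod operations from an $E_\infty$ structure on Deligne's complex.

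Answering a question of Goresky and MacPherson, Chataur and Tanré [CT] constructed objects $K_p(A,n)$ that represent intersection cohomology $H^n_p(-;A)$ on stratified simplicial sets. An *operation* is a natural transformation of set-valued functors $H^n_p(-;A)\to H^m_q(-;B)$. The operations form the group $H^m_q(K_p(A,n);B)$. Restriction to spaces without singular strata gives a map
$$\rho\colon H^m_q(K_p(A,n);B)\longrightarrow H^m(K(A,n);B).$$

They treated degrees $m<n$ and, for one singular stratum, the cases $m=n$ and $p=0$. For Goresky–MacPherson (GM) perversities they made two conjectures.

* **Conjecture 1.** The map $\rho$ is injective when $A=B=R$ is a commutative ring.
* **Conjecture 2.** For $R=\mathbb Q$, the intersection cohomology of $K_p(R,n)$ is the free graded commutative perverse algebra on one generator. For $R=\mathbb F_2$ it is the free unstable perverse algebra, with perverse degrees given by the Goresky–Pardon formula.

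To my knowledge both were open, even for one singular stratum.

### Results

Strata carry labels $0,1,\dots,d$, where $0$ marks the regular part and larger labels mark deeper strata. A *perversity* is a sequence $p=(p_1,\dots,p_d)$ of nonnegative integers. It is *monotone* if $p_1\le\dots\le p_d$. It is GM if $p_1=p_2=0$ and $p_i\le p_{i+1}\le p_i+1$. We assume $n\ge1$.

We first recall the Serre–Cartan basis. Let $\ell$ be a prime, and write a finitely generated group $A$ as a sum of cyclic groups of infinite or prime power order. Each summand $\mathbb Z$ or $\mathbb Z/\ell^\nu$ gives a class $\iota\in H^n(K(A,n);\mathbb F_\ell)$.

The *elementary operations* are the $Sq^e$ for $\ell=2$ and the $\beta^\varepsilon P^j$ for odd $\ell$. Let $\mathcal P(A,n)$ consist of the classes $\theta_k\cdots\theta_1\iota$, where the word is admissible of excess at most $n$. If $\theta_1$ is the Bockstein, we omit the word for a summand $\mathbb Z$, and we read $\theta_1$ as the Bockstein $\beta_\nu$ for a summand $\mathbb Z/\ell^\nu$.

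These classes are primitive. The monomials in them with exponents less than $\ell$, and at most $1$ on classes of odd degree, form a basis $\mathcal M(A,n)$ of $H^*(K(A,n);\mathbb F_\ell)$. Over $\mathbb Q$, the set $\mathcal P(A,n)$ consists of the classes $\iota$ of the summands $\mathbb Z$, and $\mathcal M(A,n)$ consists of all nonzero monomials in them.

For $r\ge0$ define *weights* on this basis recursively:
$$w_r(\iota)=\min(r,n),\qquad w_r(\theta y)=\min\bigl(\ell\,w_r(y),\ w_r(y)+\deg\theta\bigr),\qquad w_r\Bigl(\prod y_j\Bigr)=\sum w_r(y_j),$$
where $\theta$ is elementary.

**Theorem A.** *Let $p$ be monotone, $q$ arbitrary, and $k$ a prime field.*

1. *The map $\rho$ is injective for every abelian group $A$ and every $k$-vector space $B$.*
2. *If $A$ is finitely generated and $B=k$, the image of $\rho$ has basis*
$$\{\mu\in\mathcal M(A,n):\ w_{p_i}(\mu)\le q_i\ \text{ for } i=1,\dots,d\}.$$
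*The same description holds for $A=B=\mathbb Q$.*

Since $\rho$ preserves products and Steenrod squares, this proves Conjecture 2. It shows that the Goresky–Pardon bound is optimal, and that its optimal odd primary analogue is $\min(\ell p,\ p+\deg\theta)$. It also shows that the only mod $\ell$ operations preserving a nonzero GM perversity are the constants and the multiples of the identity.

For the integral result, put
$$t=2\ell^2+\ell+1,\qquad m=n+2\ell^2+2\ell-2.$$
Assume $n\ge5$ if $\ell=2$, and $n\ge2\ell(\ell+1)$ if $\ell$ is odd. Write $\tilde\beta$ for the integral Bockstein.

**Theorem B.**

1. *For $d=1$, the formula $\Theta=\tilde\beta\circ Sq^7Sq^2$ for $\ell=2$, or $\Theta=\tilde\beta\circ\beta P^{\ell+1}P^1$ for odd $\ell$, defines an operation*
$$\Theta\colon H^n_3(-;\mathbb Z)\to H^m_t(-;\mathbb Z).$$
*It is nonzero, even modulo $\ell^2$, and $\rho(\Theta)=0$.*
2. *The same holds for $d\ge t+4$ and the GM perversities*
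$$p_i=\min(3,\max(0,i-t-1)),\qquad q_i=\min(t,\max(0,i-2)).$$
3. *Let $R$ be a Noetherian ring or an integral domain. Conjecture 1 holds for $R$ if and only if $R$ is a finite product of algebras over fields.*

Operations on stratified simplicial sets could in principle differ from geometric ones. Our last theorem compares the two.

A *filtered polyhedron* is a compact polyhedron with closed subpolyhedra $X=X^0\supset\dots\supset X^d\supset X^{d+1}=\emptyset$. The points of $X^i\setminus X^{i+1}$ have label $i$, and morphisms are label-preserving PL maps.

Let $IH^*_p(X;A)$ be the hypercohomology of Deligne's complex. This complex starts as the constant sheaf on $X\setminus X^1$. For $i=1,\dots,d$ one takes its derived direct image over the points of label $i$ and truncates there in degrees $\le p_i$. For a stratified pseudomanifold labelled by codimension, these are the groups of [GM].

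Fix any $c\ge2$. Let $\mathrm{PM}_d$ be the full subcategory of closed oriented PL pseudomanifolds $X$ such that $X\setminus X^1$ is a manifold and $X^1$ has codimension at least $c$.

**Theorem C.** *Let $p$ be monotone, $A$ finitely generated, and $B$ finitely generated or $\mathbb Q$. The natural transformations $IH^n_p(-;A)\to IH^m_q(-;B)$ on $\mathrm{PM}_d$ correspond bijectively to the elements of $H^m_q(K_p(A,n);B)$.*

*Moreover, the operation of Theorem B(2) is nonzero on some closed oriented stratified PL pseudomanifold labelled by codimension.*

In $\mathrm{PM}_d$, several strata may share a label. We do not classify operations that are defined only when labels equal codimensions, and we do not compute the whole integral kernel of $\rho$.

The proof of Theorem A removes the deepest stratum. The links of that stratum in $K_p(A,n)$ are again perverse Eilenberg–MacLane objects, and they assemble into an iterated bar construction. Steenrod operations give a lower bound for the space of operations, and Cartan's computation of bar constructions gives a matching upper bound.

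## 2. Removing the deepest stratum

We recall the definitions of [CT], allowing any coefficient group. An *object of depth $d$* is a simplicial set over the nerve of the chain $d\prec\dots\prec1\prec0$. Equivalently, it is a presheaf on the shapes
$$\sigma=\Delta^{a_d}*\dots*\Delta^{a_0},\qquad a_i\ge-1,\quad \Delta^{-1}=\emptyset .$$
A shape is *regular* if $a_0\ge0$. Let $N$ denote normalized cochains, and let $c\Delta^a=\Delta^{a+1}$ be the cone with base $\Delta^a$. For regular $\sigma$ put
$$\tilde N(\sigma;B)=N(c\Delta^{a_d})\otimes\dots\otimes N(c\Delta^{a_1})\otimes N(\Delta^{a_0})\otimes B .$$

A cochain is *$p$-allowable* if, for each $i\ge1$, its restriction along $\Delta^{a_i}\subset c\Delta^{a_i}$ has total degree at most $p_i$ in the factors $i-1,\dots,0$. The allowable cochains with allowable coboundary form $\tilde N_p(\sigma;B)$. The limit of these complexes over the regular simplices of $K$ is $\tilde N_p(K;B)$, and its cohomology is $H^*_p(K;B)$.

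The simplices lying over label $0$ form $K^{\rm reg}$. When we define an object only on regular shapes, it has one simplex of every other shape. With this convention, set
$$K_p(A,n)(\sigma)=Z^n\tilde N_p(\sigma;A),\qquad D^j_p(A)(\sigma)=\tilde N^j_p(\sigma;A),$$
where $Z^n$ denotes cocycles. The regular part of $K_p(A,n)$ is $K(A,n)$. Replacing $p_i$ by $\min(p_i,n)$ changes neither $K_p(A,n)$ nor the weights, so we may assume $p_i\le n$.

For $a\ge-1$, the *slice* $K_a$ is the object of depth $d-1$ given by $K_a(\sigma')=K(\Delta^a*\sigma')$. The slices form an augmented simplicial object. Write $p'=(p_1,\dots,p_{d-1})$. Let $\tau_{\le r}$ be the canonical truncation of a cochain complex, and let $\operatorname{Tot}$ be the normalized total complex of a cosimplicial complex.

**Lemma 2.1.** *Put $C^a=\tilde N_{q'}(K_a;B)$. Then $\tilde N_q(K;B)$ is naturally the homotopy pullback of*
$$C^{-1}\longrightarrow \operatorname{Tot}C^\bullet\longleftarrow\operatorname{Tot}\tau_{\le q_d}C^\bullet .$$

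*Proof.* Let $C=\tilde N_{q'}(\sigma';B)$. The conditions at labels less than $d$ cut out $N(c\Delta^a)\otimes C$. Adding the condition at label $d$ gives
$$\tilde N_q(\Delta^a*\sigma';B)=\{\omega\in N(c\Delta^a)\otimes C:\ \omega|_{\Delta^a}\in N(\Delta^a)\otimes\tau_{\le q_d}C\}.\tag{1}$$

A compatible family of such cochains on $K$ is freely determined by its normalized values on the simplices $\Delta^a$, on the apex, and on the cones $c\Delta^a$ with $a\ge0$. These give the three summands of
$$\operatorname{Tot}\tau_{\le q_d}C^\bullet\oplus C^{-1}\oplus(\operatorname{Tot}C^\bullet)[-1].$$
The formula for the boundary of a cone gives the differential of the homotopy pullback. ∎

The next lemma is essentially in [CT, §4].

**Lemma 2.2.** *The projections $K\times\Delta^1\to K$ and $K\times D^j_p(A)\to K$ induce isomorphisms on $H^*_q(-;B)$. Here products are taken shape by shape.*

*Proof.* The slice $(K\times\Delta^1)_a$ is a disjoint union, indexed by $(\Delta^1)_a$, of copies of $K_a\times\Delta^1$ or $K_a$. By induction on depth, its projection to $K_a\times(\Delta^1)_a$ is a cohomology isomorphism. Lemma 2.1 and the Eilenberg–Zilber theorem give the first claim.

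For a simplicial map $h\colon\sigma\to\Delta^1$, define $\chi_h\in\tilde N^0(\sigma;\mathbb Z)$ by $\chi_h(v_d,\dots,v_0)=h(v_i)$, where $i$ is largest such that $v_i$ is not an apex. This cochain has perversity $0$. The factorwise cup product adds perversities, so $(y,h)\mapsto\chi_h\cup y$ is a homotopy from zero to the identity of $D^j_p(A)$. ∎

In particular, the maps $(x,y)\mapsto x$ and $(x,y)\mapsto x+\delta y$ from $K_p(A,n)\times D_p^{n-1}(A)$ to $K_p(A,n)$ agree in cohomology. Yoneda's lemma therefore identifies operations with $H^m_q(K_p(A,n);B)$.

For the rest of this section and the next two, put
$$\mathbf K=K_p(A,n),\qquad r=p_d,\qquad s=n-r,\qquad V_a=Z^sN(\Delta^a)\otimes A,\qquad X_a=(\mathbf K_a)^{\rm reg}.$$
The simplicial space $X_\bullet$ depends only on $A$, $n$ and $r$.

**Lemma 2.3.**

1. *On regular shapes, $\mathbf K_{-1}=K_{p'}(A,n)$. For $a\ge0$ there is a zigzag between $\mathbf K_a$ and $K_{p'}(V_a,r)$, natural in $a$. It induces isomorphisms on every $H^*_{q'}(-;B)$ and on the cohomology of regular parts.*
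2. *The augmentation $|X_\bullet|\to K(A,n)$ is a weak equivalence.*

*Proof.* (1) The first statement is the definition. Let $C=\tilde N_{p'}(\sigma';A)$. Formula (1) gives natural maps
$$\mathbf K_a(\sigma')\longrightarrow Z^n\bigl(N(\Delta^a)\otimes\tau_{\le r}C\bigr)\longleftarrow Z^sN(\Delta^a)\otimes Z^rC=K_{p'}(V_a,r)(\sigma').$$
Let $\mathbb D_j$ be the complex $\mathbb Z\xrightarrow{=}\mathbb Z$ in degrees $j-1,j$. For any complex $M$ we have $Z^n(\mathbb D_j\otimes M)\cong M^{n-j}$, naturally in $M$.

The map $N(c\Delta^a)\to N(\Delta^a)$ is split surjective, and its kernel is a finite sum of complexes $\mathbb D_j$. Hence the left map projects away finitely many factors $D^i_{p'}(A)$.

Next, $N(\Delta^a)$ is the sum of $\mathbb Z$ in degree zero and the complexes $Z^jN(\Delta^a)\otimes\mathbb D_j$ for $j\ge1$. Give the first summand the index $j=0$. In the middle term of the zigzag:

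* the summands with $j<s$ contribute nothing;
* the summand $j=s$ contributes exactly the right-hand term;
* the summands with $j>s$ contribute copies of $C^{n-j}$.

So the right map is the inclusion of a factor whose complement is a finite product of objects $D^i_{p'}(A)$. Now apply Lemma 2.2.

(2) Fix $b$, and put $C=N(\Delta^b)\otimes A$. By Dold–Kan, $\pi_iZ^n(N(\Delta^\bullet)\otimes M)=H^{n-i}(M)$. Since $\tau_{\le r}C\to C$ is a quasi-isomorphism, the inclusion
$$Z^n(N(\Delta^\bullet)\otimes\tau_{\le r}C)\subset Z^n(N(\Delta^\bullet)\otimes C)$$
has acyclic quotient. By formula (1), the inclusion $(X_\bullet)_b\subset Z^n(N(c\Delta^\bullet)\otimes C)$ has the same quotient. The last simplicial group contracts to $Z^nC=K(A,n)_b$ by an extra degeneracy. Now realize in $b$. ∎

**Lemma 2.4.** *If $p=0$, then $\rho$ is an isomorphism for all $q$, $A$ and $B$.*

*Proof.* By Lemma 2.1 and induction, the terminal object has cohomology $B$, in degree zero. The object $K_0(V_a,0)$ is a disjoint union of terminal objects, on regular shapes. Thus the truncation in Lemma 2.1 has no effect for $\mathbf K$, and $H^*_q(\mathbf K)=H^*_{q'}(\mathbf K_{-1})$. Induct on $d$. ∎

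## 3. The spectral sequence of the links

Let $A$ be finitely generated and $1\le r\le n$. Coefficients are in a prime field $k$. Lemma 2.3 gives a spectral sequence
$$E_2^{u,t}=\pi^uH^t(K(V_\bullet,r))\ \Longrightarrow\ H^{u+t}(K(A,n)),\tag{2}$$
where $\pi^u$ is the cohomology of a cosimplicial vector space. In this section $t$ and $m$ are arbitrary degrees.

Let $F_t\subset H^*(K(A,n))$ be the image of $H^*(\operatorname{Tot}\tau_{\le t}N(X_\bullet;k))$. In degree $m$, this is the kernel of restriction to the $(m-t-1)$-skeleton of $X_\bullet$. Hence $F_tH^m/F_{t-1}H^m=E_\infty^{m-t,t}$.

We shall show that (2) degenerates. Rationally, degeneration holds for every diagram of Eilenberg–MacLane spaces of one height, by formality. Such formality fails in positive characteristic [ST].

### The upper bound

By Dold–Kan, $V_a=\bigoplus_{S^s_a\setminus *}A$, where $S^s=\Delta^s/\partial\Delta^s$. Therefore
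$$H_*(K(V_\bullet,r))=H(r)^{\otimes(S^s_\bullet\setminus *)},\tag{3}$$
where $H(r)$ is the Pontryagin algebra $H_*(K(A,r))$. The simplicial structure uses only its product, unit and augmentation.

The classes $y\in\mathcal P(A,r)$ are primitive. So $H(r)$ is a tensor product of algebras with one generator, one for each $y$. We denote the dual generator by $y$ too. Over $\mathbb F_\ell$ the factor is $\Lambda(y)$ in odd degree and $k[y]/y^\ell$ in even degree. Over $\mathbb Q$ it is exterior or polynomial.

In particular, $w_0,\dots,w_r$ are gradings of the algebra $H(r)$. They therefore split (3) into simplicial direct summands.

Admissible words of excess at most $r$ satisfy $\deg\theta\le(\ell-1)|y|$ at each step $y\mapsto\theta y$. Consequently $w_r$ is the degree on $H(r)$, and all other weights are at most the degree.

**Lemma 3.1.** *The part of $\pi^uH^*(K(V_\bullet,r))$ of weights $(t_0,\dots,t_r)$ has dimension*
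$$\#\{\mu\in\mathcal M(A,n):\ |\mu|=u+t_r,\ \ w_i(\mu)=t_i\text{ for } i\le r\}.$$

*Proof.* Replace $S^s$ by the weakly equivalent $(S^1)^{\wedge s}$. The shuffle maps then identify the homology of (3) with that of the $s$-fold reduced bar construction $\operatorname{Bar}^sH(r)$.

We use Cartan's computation ([Ca]; see also [BLPRZ]). If $H$ is a tensor product of the algebras above, there is a quasi-isomorphism of commutative differential graded algebras $\mathcal TH\to\operatorname{Bar}H$, where $\mathcal TH=\operatorname{Tor}^H(k,k)$ has zero differential. The construction $\mathcal T$ preserves tensor products, and:

| $H$ | $\mathcal TH$ |
|---|---|
| $\Lambda(y)$ with $y$ odd, or $\mathbb F_2[y]/y^2$ | $\Gamma(\sigma y)$ |
| $\mathbb F_\ell[y]/y^\ell$ with $\ell$ odd, $y$ even | $\Lambda(\sigma y)\otimes\Gamma(\varphi y)$ |
| $\mathbb Q[y]$ with $y$ even | $\Lambda(\sigma y)$ |

Here $|\sigma y|=|y|+1$ and $|\varphi y|=\ell|y|+2$. The quasi-isomorphism preserves auxiliary gradings, with $w(\sigma y)=w(y)$ and $w(\varphi y)=\ell w(y)$.

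Over $\mathbb F_\ell$, the divided power algebra $\Gamma(x)$ is the tensor product of truncated polynomial algebras of height $\ell$ on the $\gamma_{\ell^j}(x)$. So the computation iterates, and $H_*(\operatorname{Bar}^sH)=\mathcal T^sH$.

It remains to show that $\mathcal TH(e)\cong H(e+1)$ for $e\ge1$, preserving the degree and the weights $w_0,\dots,w_e$. Over $\mathbb Q$ this is immediate.

Over $\mathbb F_\ell$, let $y\in\mathcal P(A,e)$, and let $y'$ be the same word applied to the fundamental class of degree $e+1$. Then $w_i(y')=w_i(y)$ for $i\le e$. Sorting words by excess shows that $\mathcal P(A,e+1)$ consists of the following classes, with $j\ge0$:

* $(y')^{\ell^j}$, if $\ell=2$ or $|y|$ is odd;
* $y'$ and $(\beta P^{|y|/2}y')^{\ell^j}$, if $\ell$ is odd and $|y|$ is even.

Since weights are at most degrees, the recursion gives $w_i(\beta P^{|y|/2}y')=\ell w_i(y)$. For the same reason, an $\ell$th power written as a Steenrod operation multiplies weights by $\ell$. Thus the listed classes have the degrees and weights of $\gamma_{\ell^j}(\sigma y)$, $\sigma y$ and $\gamma_{\ell^j}(\varphi y)$, respectively. Matching generators gives the isomorphism. ∎

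### The lower bound

The following estimates are classical for Steenrod operations in spectral sequences [Si, Sa].

**Lemma 3.2.** *We have $F_tF_{t'}\subset F_{t+t'}$. For an elementary operation $\theta$ we have $\theta F_t\subset F_{\min(\ell t,\ t+\deg\theta)}$.*

*Proof.* The first claim is the multiplicativity of the skeletal filtration. A class vanishing on a skeleton still vanishes there after applying $\theta$, which gives the bound $t+\deg\theta$.

For the bound $\ell t$, put $M^\bullet=N(X_\bullet;k)$. Let $\mathcal W$ be the standard free resolution for the cyclic group of order $\ell$, in cohomological degrees $\le0$. The equivariant $\ell$-fold product on the cochains of $|X_\bullet|$ is represented by a composite
$$\mathcal W\otimes(\operatorname{Tot}M^\bullet)^{\otimes\ell}\to\operatorname{Tot}\bigl(\mathcal W\otimes(M^\bullet)^{\otimes\ell}\bigr)\to\operatorname{Tot}M^\bullet .$$
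The first map is an equivariant Eilenberg–Zilber map, natural in the cosimplicial complex. The second is the levelwise equivariant product.

A cochain map from a complex concentrated in degrees $\le\ell t$ lands in $\tau_{\le\ell t}$. So the composite takes $\mathcal W\otimes(\operatorname{Tot}\tau_{\le t}M^\bullet)^{\otimes\ell}$ into $\operatorname{Tot}\tau_{\le\ell t}M^\bullet$. Up to a unit, $\theta x$ is represented by the image of some $e_i\otimes x^{\otimes\ell}$, or is zero [M]. ∎

**Proposition 3.3.** *The spectral sequence (2) degenerates at $E_2$. The space $F_t$ has basis $\{\mu\in\mathcal M(A,n): w_r(\mu)\le t\}$.*

*Proof.* Apply Lemma 2.1 to the universal class of the depth one object $K_r(A,n)$. It shows that the $A$-valued fundamental class of $K(A,n)$ vanishes on the $(s-1)$-skeleton of $X_\bullet$. Thus $\iota\in F_r$ and $\beta_\nu\iota\in F_{r+1}$. Note that $r+1=\min(\ell r,r+1)$.

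By Lemma 3.2, every $\mu\in\mathcal M(A,n)$ lies in $F_{w_r(\mu)}$. Hence
$$\#\{\mu:|\mu|=m,\ w_r(\mu)\le t\}\ \le\ \dim F_tH^m\ \le\ \sum_{j\le t}\dim E_2^{m-j,j}.$$
The outer terms are equal by Lemma 3.1. Both assertions follow. ∎

## 4. Proof of Theorem A

First let $A$ be finitely generated and $B=k$. We induct on $d$, for all $A$ and $n$ at once. The case $d=0$ is the Serre–Cartan theorem. If $r=p_d=0$, then $p=0$ and Lemma 2.4 applies. So assume $r\ge1$.

Call a monomial *good* if $w_{p_i}(\mu)\le q_i$ for all $i<d$. Put $C^a=\tilde N_{q'}(\mathbf K_a;k)$. By induction and Lemma 2.3, restriction to regular parts identifies:

* $H^*(C^{-1})$ with the span of the good monomials in $H^*(K(A,n))$;
* $H^*(C^a)$, for $a\ge0$, with the span of the good monomials in $H^*(K(V_a,r))$.

Monotonicity gives $p_i\le r$. So $H^*(C^\bullet)$ is a sum of weight components, and is a cosimplicial direct summand of $H^*(K(V_\bullet,r))$.

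The spectral sequences of $\operatorname{Tot}C^\bullet$ and $\operatorname{Tot}\tau_{\le q_d}C^\bullet$ therefore inject into (2) at $E_2$. By Proposition 3.3 they degenerate, and we obtain injections
$$H^*(\operatorname{Tot}\tau_{\le q_d}C^\bullet)\subset H^*(\operatorname{Tot}C^\bullet)\subset H^*(K(A,n)).$$
By Lemma 3.1, the dimension of the middle space in each degree is the number of good monomials. The dimension of the left space is the number of good monomials with $w_r\le q_d$.

The map $H^*(C^{-1})\to H^*(\operatorname{Tot}C^\bullet)$ commutes with the injections into $H^*(K(A,n))$. The dimensions agree, so it is an isomorphism. Lemma 2.1 now gives
$$H^*_q(\mathbf K;k)=H^*(\operatorname{Tot}\tau_{\le q_d}C^\bullet),$$
and $\rho$ is injective.

Its image lies in the span of the good monomials and also in $F_{q_d}$. By Proposition 3.3, this intersection is spanned by the good monomials with $w_r\le q_d$. The dimension count gives equality.

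Now let $A$ and $B$ be general. Let $C^q_*(K)$ be the colimit of the dual complexes $\tilde N_q(\sigma;k)^\vee$ over the regular simplices of $K$. Then $\tilde N_q(K;B)=\operatorname{Hom}_k(C^q_*(K),B)$. We have shown that
$$H_*(K(A,n);k)\to H_*\bigl(C^q_*(K_p(A,n))\bigr)$$
is onto for finitely generated $A$. Both sides commute with filtered colimits in $A$, so it is always onto. Applying $\operatorname{Hom}_k(-,B)$ proves (1).

Finally, write $\mathbb Q$ as a colimit of copies of $\mathbb Z$. For $k=\mathbb Q$ the transition maps are isomorphisms on both sides, since they act by a nonzero scalar in each degree. This gives the last assertion. ∎

**Remark.** Monotonicity cannot be dropped. Take $A=\mathbb Z$, $B=\mathbb Q$, $n\ge2$, $p=(2,1)$ and $q=(1,0)$. The two outer terms in Lemma 2.1 have cohomology only in degree zero. On the other hand $H^1(C^a)=\operatorname{Hom}(V_a,\mathbb Q)$, so the middle term has a class in degree $n$. This gives a nonzero rational operation raising degree by one.

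## 5. Proof of Theorem B

Here $t$ and $m$ are the numbers in the theorem.

### Construction

Let $x$ be a mod $\ell$ cocycle of perversity $v$. Lift its values to $\{0,\dots,\ell-1\}$, obtaining an integral cochain $\tilde x$. This is natural, because structure maps send cells to cells or to zero. The cocycle $\delta\tilde x/\ell$ is $(v+1)$-allowable.

If $v_i=0$, this cocycle is even $0$-allowable at label $i$. To see this, consider a cell $G\times e$ in the face defined by $\Delta^{a_i}\subset c\Delta^{a_i}$, where $e$ is an edge in the later factors. The cochain $x$ vanishes on the faces of the form $G'\times e$. The cocycle condition therefore says that $x$ agrees on the two end faces. So does $\tilde x$, and $\delta\tilde x(G\times e)=0$.

We thus have a map of representing objects, and hence an operation
$$\tilde\beta\colon H^j_v(-;\mathbb F_\ell)\to H^{j+1}_{\min(2v,\,v+1)}(-;\mathbb Z).$$

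Let $z=Sq^7Sq^2\iota$ if $\ell=2$, and $z=\beta P^{\ell+1}P^1\iota$ otherwise. The word is admissible of excess $5$. Its weights satisfy $w_0(z)=0$ and $w_3(z)=\ell(2\ell+1)=t-1$.

By Theorem A, $z$ defines a unique mod $\ell$ operation from perversity $p$ to perversity $(w_{p_i}(z))_i$. Define $\Theta$ as reduction mod $\ell$, followed by $z$, followed by $\tilde\beta$.

In case (1), $\Theta$ lands in perversity $t$. In case (2) it lands in perversity $q$, because $q_i=t$ whenever $p_i>0$. Classically $\tilde\beta\beta=0$ and $Sq^7=Sq^1Sq^6$, so $\rho(\Theta)=0$.

On objects with only the labels $0$ and $t+4$, the operation in (2) restricts to the one in (1). It therefore suffices to prove nonvanishing in case (1).

### Nonvanishing

Take $\mathbf K=K_3(\mathbb Z,n)$, $s=n-3$ and $u=m-t=s+\ell$. For any coefficients, Lemmas 2.1 and 2.3 give a *symbol* map
$$H^{u+j}_j(\mathbf K;B)\to\pi^uH^j(K(V_\bullet,3);B).$$
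It sends a cocycle to the class of its component of bidegree $(u,j)$.

For a free abelian group $V$ of finite rank, put
$$W=\operatorname{Hom}(V,\mathbb F_\ell),\qquad \mathcal H^j=H^j(K(V,3);\mathbb F_\ell),\qquad \mathcal Z^j=\ker(\beta\colon\mathcal H^j\to\mathcal H^{j+1}).$$
We evaluate these functors on $V_\bullet$. By Proposition 3.3, the symbol $\bar z\in\pi^u\mathcal H^{t-1}$ of $z$ is nonzero.

The cochain formula for $\tilde\beta$ shows that the symbol of $\Theta$ is, up to sign, the image of $\bar z$ under the integral Bockstein of $K(V_\bullet,3)$. Reduction mod $\ell$ maps $H^t(K(V,3);\mathbb Z/\ell^2)$ naturally into $\mathcal Z^t$. So $\Theta$ is nonzero mod $\ell^2$ provided that
$$\beta_*\bar z\ne0\quad\text{in }\pi^u\mathcal Z^t.\tag{4}$$

**The case $\ell=2$.** Here $t=11$. By Serre's theorem, $\mathcal H^*$ is naturally the symmetric algebra on copies $W_3,W_5,W_9,\dots$ of $W$, where subscripts give degrees. The Bockstein kills $W_3$ and sends $v\in W_5$ to $v^2\in\operatorname{Sym}^2W_3$. We have
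$$\mathcal H^{10}=\operatorname{Sym}^2W_5,\qquad \mathcal H^{11}=\operatorname{Sym}^2W_3\otimes W_5,$$
and
$$\beta(vv')=v^2\otimes v'+v'^2\otimes v,\qquad\beta(f\otimes v)=fv^2.$$

The squares of a basis of $W$ form a regular sequence, so their relations are generated by the Koszul relations. Hence
$$0\to W\xrightarrow{v\mapsto v^2}\mathcal H^{10}\xrightarrow{\beta}\mathcal Z^{11}\to0$$
is exact. The cosimplicial vector space $W$ has cohomology only in degree $s$, whereas $u=s+2$. Thus $\beta_*$ is injective on $\pi^u$, proving (4).

**The case of odd $\ell$.** By Cartan's theorem there is a natural isomorphism
$$\mathcal H^*=\Lambda(W_3)\otimes\bigotimes_{i\ge1}\Lambda(W_{2\ell^i+1})\otimes\operatorname{Sym}(W_{2\ell^i+2}).$$
The Bockstein kills $W_3$ and maps $W_{2\ell^i+1}$ identically to $W_{2\ell^i+2}$. Projection onto the factor $i=1$ is natural and commutes with $\beta$.

That factor is a Koszul complex. In particular,
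$$0\to\Lambda^\ell W\to\Lambda^{\ell-1}W\otimes W\to\Lambda^{\ell-2}W\otimes\operatorname{Sym}^2W$$
is exact, with terms in degrees $t-1$, $t$, $t+1$. Projection onto the middle term gives a natural map $\psi\colon\mathcal Z^t\to\Lambda^\ell W$. The composite $\psi\beta$ is the projection of $\mathcal H^{t-1}$ onto its direct summand $\Lambda^\ell W_{2\ell+1}$.

We claim that $\pi^u\Lambda^\ell W\ne0$. Apply Proposition 3.3 to $K(\mathbb Z,s+1)$ with $r=1$. Its $E_2$ term is $\pi^*\Lambda^*W$. The class $\beta P^1\iota$ has degree $s+2\ell$ and $w_1=\ell$, so it gives a nonzero element of $\pi^{s+\ell}\Lambda^\ell W$.

Finally, $m-1<2n$, and the elements of $\mathcal M(\mathbb Z,n)$ of degree $m-1$ are
$$\beta P^{\ell+2}\iota,\qquad \beta P^{\ell+1}P^1\iota,\qquad P^{\ell+1}\beta P^1\iota .$$
Indeed, a word with three reduced powers has degree at least $2\ell^3-2$, which is too large. The weights $w_3$ of these three classes are $3\ell$, $\ell(2\ell+1)$ and $\ell(2\ell+2)$.

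By Proposition 3.3, $\pi^u\mathcal H^{t-1}$ is therefore spanned by $\bar z$. It maps onto the nonzero group $\pi^u\Lambda^\ell W$ under $(\psi\beta)_*$. This proves (4), and hence parts (1) and (2).

### Coefficient rings

If $R$ is a finite product of algebras over fields, apply Theorem A(1) with $A=R$ and with each factor as $B$.

Conversely, suppose $\ell\notin\ell^2R$ for some prime $\ell$. Then $1$ generates a copy of $\mathbb Z/\ell^2$ in $R/\ell^2R$. Since $\mathbb Z/\ell^2$ is self-injective, there is an additive map $\lambda\colon R\to\mathbb Z/\ell^2$ with $\lambda(1)=1$. For the GM perversities of part (2), consider
$$H^n_p(-;R)\xrightarrow{\lambda\bmod\ell}H^n_p(-;\mathbb F_\ell)\xrightarrow{\tilde\beta z}H^m_q(-;\mathbb Z)\to H^m_q(-;R).$$
This operation lies in $\ker\rho$. Precomposing with $\mathbb Z\to R$ and postcomposing with $\lambda$ gives $\Theta\bmod\ell^2$, so it is nonzero.

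Conjecture 1 thus forces $\ell\in\ell^2R$ for every prime $\ell$. If $\ell=\ell^2x$, then $\ell x$ is idempotent. A Noetherian ring or a domain is a finite product of rings without nontrivial idempotents. In each factor every prime is consequently zero or invertible, so each factor contains a field. ∎

## 6. Proof of Theorem C

We use three standard properties of Deligne's construction on open subsets of filtered polyhedra. It is functorial for continuous label-preserving maps. It is invariant under label-preserving homotopies, since the complex on $X\times[0,1]$ is pulled back from $X$. Its derived sections on a conical neighbourhood compute the stalk. Write $IC_p(X)$ for its derived global sections.

### From simplicial operations to geometric ones

Call an object *polyhedral* if it has finitely many nondegenerate simplices, each with distinct vertices. Its realization is a filtered polyhedron, in which an open simplex has the label of its last vertex. Every filtered polyhedron arises in this way, by barycentric subdivision.

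**Lemma 6.1.** *For polyhedral $K$ there is an equivalence $\tilde N_p(K)\simeq IC_p(|K|)$ of functors to the derived $\infty$-category.*

*Proof.* Induct on $d$, the case $d=0$ being classical. Let $S\subset K$ be the subcomplex of label $d$. For a simplex $\alpha$ of $S$, let $\operatorname{st}\alpha\subset|K|$ be the open star of its underlying nondegenerate simplex. Put
$$O_a=\coprod_{\alpha\in S_a}\operatorname{st}\alpha,\qquad U_a=\coprod_{\alpha\in S_a}(\operatorname{st}\alpha\setminus|S|),\qquad U_{-1}=|K|\setminus|S|.$$

Let $O$ be the union of these stars. The fibre of $O_\bullet\to O$ over any point is a standard simplex, so is contractible. Hence hypercohomology satisfies descent for $O_\bullet\to O$ and for $U_\bullet\to O\setminus|S|$. The stars are conical, so $IC_p(O_a)\simeq\tau_{\le p_d}IC_{p'}(U_a)$.

Mayer–Vietoris for $|K|=U_{-1}\cup O$ now expresses $IC_p(|K|)$ as the homotopy pullback of
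$$IC_{p'}(U_{-1})\to\operatorname{Tot}IC_{p'}(U_\bullet)\leftarrow\operatorname{Tot}\tau_{\le p_d}IC_{p'}(U_\bullet).$$

Discarding the barycentric coordinates of label $d$ and rescaling defines maps $U_a\to|K_a|$, natural in $K$ and in $a\ge-1$. They are label-preserving homotopy equivalences. For $a\ge0$, an inverse sends a point to the midpoint between it and the barycentre of $\alpha$. For $a=-1$, an inverse is the inclusion. The homotopies are linear. Induction and Lemma 2.1 finish the proof. ∎

**Lemma 6.2.** *Every operation induces a natural transformation on filtered polyhedra.*

*Proof.* Let $K$ and $L$ be polyhedral, and let $f\colon|K|\to|L|$ be a morphism. Subdivide $K$ so that $f$ maps each simplex linearly into a simplex of $L$. Let $J$ be the barycentric subdivision of the result.

Send each vertex $v$ of $J$ to the last vertex of the open simplex containing $f(v)$. This defines a map of objects $g\colon J\to L$. The linear homotopy from $f$ to $|g|$ preserves labels.

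The same construction for the identity gives $h\colon J\to K$. By Lemma 6.1, $f^*=(h^*)^{-1}g^*$, so $f^*$ commutes with every operation. Taking $f$ to be the identity of a polyhedron shows independence of the triangulation. ∎

### Reduction to polyhedra

Let $\mathrm{Poly}_d$ be the category of filtered polyhedra in which $X\setminus X^1$ is dense.

**Lemma 6.3.** *Every $X\in\mathrm{Poly}_d$ is a retract of an object of $\mathrm{PM}_d$.*

*Proof.* We double a relative regular neighbourhood. Embed $X$ in a triangulated sphere of dimension at least $\dim X+c$, with $X$ and $X^1$ full subcomplexes. Let $a$ be the sum of the barycentric coordinates at the vertices of $X\setminus X^1$. Let $b$ be the corresponding sum at the vertices outside $X$. Then $X^1=\{a=b=0\}$.

Put $G=\{b\le a\}$ and $G_0=\{b=a\}$. The function $a-b$ is linear and nonconstant on every open simplex meeting $G_0\setminus X^1$. Hence $G\setminus X^1$ is an oriented PL manifold with boundary $G_0\setminus X^1$. It is dense in $G$.

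The polyhedron $G$ is a complex of convex cells. Its vertices are those of $X$, together with the midpoints of edges joining a vertex of $X\setminus X^1$ to a vertex outside $X$. Triangulate $G$ without new vertices, and send each such midpoint to its endpoint in $X$. By fullness this is a simplicial retraction $G\to X$, and the preimage of $X^1$ is $X^1$.

Let $Y=G\cup_{G_0}G$, with $Y^i=X^i$ for $i\ge1$. Then $Y\in\mathrm{PM}_d$. The folding map followed by $G\to X$ is the required retraction. ∎

Natural transformations extend uniquely to retracts. We may therefore replace $\mathrm{PM}_d$ by $\mathrm{Poly}_d$.

### Approximating the representing object

**Lemma 6.4.** *For each $e$ there are a functor $T$ from finite objects to polyhedral objects and a natural map $\epsilon\colon TK\to K$, such that $|TK|\in\mathrm{Poly}_d$ and $\epsilon^*$ is an isomorphism on $H^j_q(-;B)$ for $j<e$.*

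*Proof.* We adapt Segal's unravelling of a simplicial space [Sg]. Consider pairs $(F,x)$, where $F$ is a nonempty face of the shape $\Delta^e*\dots*\Delta^e$ and $x\in K(F)$. They form a semi-simplicial set. Keep the regular simplices and their faces, and add degeneracies freely. This defines $TK$, and we set $\epsilon(F,x)=x$.

Call a cochain map an *$e$-equivalence* if it is a cohomology isomorphism below degree $e$ and is injective on $H^e$. For complexes in nonnegative degrees, this property is preserved by composition, products, truncation, totalization and homotopy pullback.

For a cosimplicial complex $M^\bullet$ in nonnegative degrees, consider the diagonal map from $\operatorname{Tot}M^\bullet$ to the total complex of
$$a\longmapsto\prod_{F\subset\Delta^e,\ \dim F=a}M^a.\tag{5}$$
It is an $e$-equivalence. Indeed, the functor from the poset of nonempty faces of $\Delta^e$ to $\Delta_{\le e}$ is homotopy initial [L, Lemma 1.2.4.17]. So (5) computes the $e$th partial totalization.

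This shows that $\epsilon^*$ is an $e$-equivalence for $d=0$. In general, on regular shapes, $(TK)_{-1}=T(K_{-1})$. The simplicial object $(TK)_\bullet$ is freely generated under degeneracies by one copy of $T(K_a)$ for each $a$-dimensional face of $\Delta^e$.

Thus both totalizations in Lemma 2.1 for $TK$ have the form (5). Induction on $d$ shows that $\epsilon^*$ is an $e$-equivalence. ∎

**Lemma 6.5.** *Under the hypotheses of Theorem C, let $\mathbf K=K_p(A,n)$. Then*
$$H^m_q(\mathbf K;B)\cong\varprojlim_L H^m_q(L;B),$$
*where $L$ runs over the finite subobjects of $\mathbf K$.*

*Proof.* The corresponding statement holds for cochains. Cofiltered limits are exact on finite-dimensional vector spaces and on compact groups. So the lemma holds with coefficients $B\otimes\mathbb Q$ and $B\otimes\widehat{\mathbb Z}$, for finitely generated $B$. This includes coefficients $\mathbb Q$.

Now let $B$ be finitely generated, and put $H=H^m_q(\mathbf K;B)$ and $H_L=H^m_q(L;B)$. These groups are finitely generated, and their formation commutes with tensoring $B$ by a torsion-free group. For $H_L$ this is clear on cochains. For $H$ it follows by induction on $d$ from Lemmas 2.1 and 2.3, with Lemma 2.4 covering $p=0$. The induction starts because $K(A,n)$ has finitely generated homology in each degree.

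We obtain
$$H\otimes\mathbb Q=\varprojlim(H_L\otimes\mathbb Q),\qquad H\otimes\widehat{\mathbb Z}=\varprojlim(H_L\otimes\widehat{\mathbb Z}).$$
The first equality shows that the kernels of $H\to H_L$ are eventually finite. The second shows that their intersection is zero. So they eventually vanish.

A compatible family $(x_L)$ comes from $H\otimes\widehat{\mathbb Z}$. For large $L$, the image of $x_L$ in $(H_L/H)\otimes\widehat{\mathbb Z}$ is therefore zero. Since $H_L/H$ is finitely generated, $x_L\in H$. ∎

### The bijection

Use Lemma 6.4 with $e=m+1$. Let $\phi$ be a natural transformation on $\mathrm{Poly}_d$. For finite $L\subset\mathbf K$, let $\iota_L$ be the restriction of the universal class, and define $\theta_L$ by
$$\epsilon^*\theta_L=\phi(\epsilon^*\iota_L).$$
These classes are compatible, so Lemma 6.5 gives an operation $\theta$. If $\phi$ was induced by an operation, this construction recovers it.

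Conversely, let $K$ be polyhedral with $|K|\in\mathrm{Poly}_d$, and let $x\in H^n_p(K;A)$. Choose $f\colon K\to L$ with $x=f^*\iota_L$. Naturality gives
$$\epsilon^*\phi(x)=\phi\bigl((Tf)^*\epsilon^*\iota_L\bigr)=(Tf)^*\epsilon^*\theta_L=\epsilon^*\theta(x).$$
Hence $\phi(x)=\theta(x)$. This proves the first assertion of Theorem C.

### Labelling by codimension

We need one observation. If $p$ and $q$ are constant, with values $r\ge1$ and $t$, then restriction to the labels $0,1$ is a bijection on operations.

To prove it, induct on $d\ge2$, for all $A$ and $n$. By induction, the complex $C^a$ in Lemma 2.1 has the cohomology of the depth one object $K_r(V_a,r)$. For that object $s=0$, so Lemmas 2.1 and 2.3 identify its cochains with $\tau_{\le t}N(K(V_a,r);B)$. Thus truncating $C^a$ at $t$ has no effect, and $H^*_q(\mathbf K)=H^*_{q'}(\mathbf K_{-1})$. The observation follows.

Now take $c=t+4$. By Theorem B(1) and the bijection above, the depth one operation $\Theta$ is nonzero on some $Y\in\mathrm{PM}_1$. Stratify $Y^1$ by the skeleta of a triangulation of $Y$, and label by codimension.

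All singular labels lie in $I=\{t+4,\dots,\dim Y\}$. On $I$, the GM perversities of Theorem B(2) have the constant values $3$ and $t$. For these values, Deligne's complexes are $\tau_{\le3}Rj_*\mathbb Z$ and $\tau_{\le t}Rj_*\mathbb Z$, where $j$ is the inclusion of the regular part. They are unchanged if all singular labels are merged.

On spaces with singular labels in $I$ we therefore have two operations: that of Theorem B(2), and that of Theorem B(1) applied after merging labels. They agree when $t+4$ is the only singular label. By the observation and the bijection, they agree everywhere. So the operation of Theorem B(2) is nonzero on $Y$. ∎
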